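\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\G}{\mathcal G}
\newcommand{\Irr}{P^{irred}\mathcal G}
\renewcommand{\O}{\mathcal O}
\newcommand{\ins}{\operatorname{ins}}

\title{The identities of fusion and fission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conant defined fusion operations $\phi_m$ and fission operations $\theta_m$ on the graph complex of a cyclic operad, and proved that the operations in each family anticommute. We show that these quadratic relations imply every identity satisfied by either family, unless all the operations vanish. More generally, on connected graphs without separating edges, every identity among tree-shaped composites of the two families follows from these relations and the Lie bialgebra relation between $\phi_2$ and $\theta_2$. We also classify Conant's uncountably many $Lie_\infty$ and $co$-$Lie_\infty$ structures: the lowest arity is a complete invariant.
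\end{abstract}

\maketitle

\section{Introduction}

Kontsevich \cite{K} introduced graph complexes to relate the homology of certain infinite dimensional Lie algebras to moduli spaces of curves and to automorphisms of free groups. Through the work of Getzler and Kapranov \cite{GK} and of Markl \cite{Ma}, every cyclic operad $\O$ has such a complex $\G$. Conant and Vogtmann \cite{CV} found a Lie bracket and a Lie cobracket on the commutative graph complex. Conant \cite{C} extended these, for every $\O$, to two infinite families
$$\phi_m\colon S^m\G\to\G,\qquad \theta_m\colon P\G\to S^mP\G,$$
where $P\G$ is spanned by the connected graphs. The first fuses $m$ graphs along a polygon, and the second splits a graph into $m$ pieces.

The main theorem of \cite{C} says that the $\phi_m$ anticommute, and its companion says the same of the $\theta_m$. A third theorem says that $\phi_2$ and $\theta_2$ form a Lie bialgebra on connected graphs with no separating edge. Conant observed that the obvious analogues of this last relation fail in higher arity, and left open how the higher operations fit together.

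In this paper we prove the converse of these theorems. Every identity among the fusion operations, of any length, is a formal consequence of their anticommutativity, and likewise for fission (Corollary~\ref{operad}). This holds for each individual operad $\O$ for which the operations are not all zero. It is a special case of Theorem~\ref{main}, which says that Conant's three theorems imply every identity among composites of fusions and fissions along trees. In particular, no relation of Lie bialgebra shape ties $\phi_i$ to $\theta_j$, for $i,j\geq2$, unless $i=j=2$ (Corollary~\ref{nocompat}).

For each set $I$ of positive integers, anticommutativity makes $\phi_I=\sum_{i\in I}\phi_i$ a $Lie_\infty$ structure and $\theta_I$ a $co$-$Lie_\infty$ structure. We determine when two of these are isomorphic. This happens exactly when the two sets have the same least element (Theorem~\ref{classify}).

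A connected composite of fusions alone, or of fissions alone, is always a tree. A mixed composite may contain a cycle, as when both outputs of $\theta_2$ are fed to $\phi_2$, and we do not determine the identities among those. Nor does Theorem~\ref{main} exclude relations involving additional operations, such as the one with two inputs and two outputs in Gan's homotopy Lie bialgebra of graphs \cite{Gan2}.

The closest precedents for our method concern a single bracket. Lie words are detected by pairing them with trees; see Sinha and Walter \cite{SW}. One operation $\phi_m$ with $\phi_m^2=0$ gives a higher Lie algebra in the sense of Hanlon and Wachs \cite{HW}, and in the ternary case Etingof, Henriques, Kamnitzer and Rains \cite{EHKR} detect iterated brackets by forests of triangles. We detect composites by systems of circles with surgeries, which are close to Merkulov's ribbon hypergraphs \cite{Me}. The proof that there are enough of them rests on the connectivity of chessboard complexes \cite{BLVZ}.

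\section{Cyclic operads and graphs}

We follow the conventions of \cite{C}. The ground field has characteristic zero, and $\O$ is a cyclic operad of vector spaces. The complex $\G$ is spanned by oriented graphs whose vertices have valence at least three and are labelled, multilinearly, by $\O$. It is graded by the number of vertices. An orientation consists of an order on the vertices and a direction on each edge; a transposition or a reversal changes the sign.

To contract an edge $e$ running from the first vertex to the second, compose the two labels and put the new vertex first. The result $G_e$ is zero if $e$ is a loop, and $(G_e)_f=-(G_f)_e$.

\begin{definition}
The operad $\O$ is \emph{nondegenerate} if some composition $\O(a)\otimes\O(b)\to\O(a+b-1)$ with $a,b\geq2$ is nonzero.
\end{definition}

The commutative, associative and Lie operads are nondegenerate. For a degenerate operad every contraction vanishes, and so do all the $\phi_m$ and $\theta_m$.

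A \emph{polygon of size $m$} in a graph is a cyclic sequence of distinct directed edges $e_1,\dots,e_m$. To \emph{glue} it, represent the orientation using these directions, cut the edges, and join the initial half of $e_{i+1}$ to the terminal half of $e_i$. The $m$ \emph{new edges} inherit their directions from their halves. Reversing the cyclic order and all the directions gives the same result, and we count this as the same polygon. A polygon is \emph{marked} if one new edge has been chosen. A marked polygon acts by gluing and then contracting the marked edge.

The fusion $\phi_m(G_1,\dots,G_m)$ is the sum over marked polygons having one edge in each $G_i$. The fission $\theta_m(G)$ of a connected graph is the sum over marked polygons of size $m$ which produce $m$ components. Up to nonzero constant factors these are the operations of \cite{C}, and $\phi_1=\theta_1=\partial$ is the boundary operator.

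We view a tensor product of connected graphs as a graph with numbered components. The Koszul signs are then absorbed in the order of the vertices. Summing over numberings turns $\theta_m$ into a map to $(P\G)^{\otimes m}$.

After a polygon of size $m$ is glued, every affected component contains a new edge. So the number of components rises by at most $m-1$. If it rises by $m-1$, the polygon lay in one component and each piece contains exactly one new edge.

A graph is \emph{irreducible} if it is connected and has no separating edge. Such graphs span $\Irr$. Call two vertices equivalent if they cannot be separated by removing at most two edges, and call the equivalence classes simply \emph{classes}. Contraction preserves irreducibility and sends equivalent vertices to equivalent vertices.

\begin{lemma}\label{classes}
Gluing the polygon of a fusion or fission of irreducible graphs produces irreducible graphs and does not change the classes.
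\end{lemma}

\begin{proof}
Let $m\geq2$. Fusing along edges $e_i\subset G_i$ arranges the connected graphs $G_i-e_i$ in a ring. For paths between vertices of $G_i$, the rest of the ring behaves as the single edge $e_i$, while two edges separate $G_i$ from the rest. This proves the claim for fusion.

The gluing in a fission of $G$ is undone by fusing the pieces along their new edges. If a piece had a separating edge, then one of its two sides would be joined to the rest of $G$ by a single edge. So the pieces are irreducible, and the first case applies.
\end{proof}

Thus all the operations act on $\Irr$.

\section{Identities}

By a \emph{tree} we mean a directed tree with labelled incoming and outgoing legs. Its vertices are called \emph{nodes}. A node has \emph{type} $(a,b)$ if it has $a$ inputs and $b$ outputs.

An \emph{expression} is a tree whose nodes carry symbols $\phi_m$, of type $(m,1)$, or $\theta_m$, of type $(1,m)$, where $\phi_1=\theta_1=\partial$. We call $m$ the size of the symbol. As the operations are odd, an expression also carries an order of its nodes, and a transposition changes its sign. If the order is compatible with the directions of the edges, the expression acts on a tensor power of $\Irr$ by performing the operations in that order. Expressions span a free dioperad in the sense of \cite{Gan1}.

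Write $x\bullet y$ for the sum of all trees with two nodes, carrying $x$ and $y$, in which $y$ comes first and feeds $x$. Say that two symbols \emph{commute} if both are fusions, or both are fissions, or they are $\phi_2$ and $\theta_2$. In particular $\partial$ commutes with everything. Theorems 1, 2 and 3 of \cite{C} state that
\begin{equation}\label{rel}
x\bullet y+y\bullet x=0\qquad\text{whenever $x$ and $y$ commute.}
\end{equation}
The three cases hold on $\G$, on $P\G$ and on $\Irr$ respectively. A \emph{consequence} of \eqref{rel} is a linear combination of elements obtained by substituting a left side of \eqref{rel} for one node of a tree whose other nodes carry symbols.

\begin{theorem}\label{main}
Let $\O$ be nondegenerate. A linear combination of expressions vanishes on $\Irr$ if and only if it is a consequence of \eqref{rel}.
\end{theorem}

Since the relations are homogeneous in each symbol, we obtain the following.

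\begin{corollary}\label{operad}
For nondegenerate $\O$, the operad of operations on $\G$ generated by the $\phi_m$ is presented by the relations $\phi_i\bullet\phi_j+\phi_j\bullet\phi_i=0$. The corresponding statement holds for the $\theta_m$ on $P\G$.
\end{corollary}

\begin{corollary}\label{nocompat}
Let $\O$ be nondegenerate, $i,j\geq2$ and $(i,j)\neq(2,2)$. The $ij+1$ expressions built from one $\phi_i$ and one $\theta_j$ are linearly independent on $\Irr$.
\end{corollary}

The proof of Theorem~\ref{main} occupies the next three sections. We prepare for it by removing the signs.

Let $C$ be a finite set of \emph{colours}, each with a type $(a_j,b_j)$, where $a_j,b_j\geq1$. For nonempty $S\subset C$ put
$$a_S=1+\sum_{j\in S}(a_j-1),\qquad b_S=1+\sum_{j\in S}(b_j-1).$$
A \emph{$C$-tree} is a tree with node set $C$ and these types. It has $a_C$ input legs and $b_C$ output legs. Let $T(C)$ be the vector space with basis the $C$-trees.

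Suppose now that $C=\{1,\dots,k\}$ and that each colour $j$ has a symbol, of size $m_j$, which determines its type. Let $R(C)\subset T(C)$ be spanned by all substitution instances of $i\bullet j-j\bullet i$, for distinct colours $i,j$ whose symbols commute. Let $E$ be a combination of expressions having the same symbols as $C$, with multiplicity. Define $\widetilde E\in T(C)$ by summing over all symbol-preserving bijections from the nodes to $C$, each with its sign as a bijection of ordered sets.

In the other direction, a $C$-tree gives an expression, with nodes ordered as in $C$. This map sends $\widetilde E$ to a positive integer multiple of $E$, and it sends $R(C)$ to consequences of \eqref{rel}. Hence
\begin{equation}\label{polar}
\widetilde E\in R(C)\quad\Longrightarrow\quad E\text{ is a consequence of \eqref{rel}.}
\end{equation}

\section{Trees}

In this section colours have arbitrary types and no symbols. Let $Z(C)$ be the space of linear functions on $T(C)$ which vanish on the substitution instances of $i\bullet j-j\bullet i$ for \emph{all} distinct $i,j$. We identify a function $\zeta$ with $\sum_\Gamma\zeta(\Gamma)\Gamma$.

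A \emph{flow} is a scalar function $\psi$ on legs having the same sum over the inputs as over the outputs. On any tree it extends uniquely to the edges so as to be conserved at every node.

Let $u\in C$, and reserve $a_u-1$ input labels and $b_u-1$ output labels. Let $\Gamma$ be a $(C-u)$-tree on the remaining labels. For an edge or leg $e$ of $\Gamma$, form $\Gamma^e$ by subdividing $e$ with the node $u$ and attaching the reserved legs to $u$. For a flow $\psi$ put
$$\ins_\psi\Gamma=\sum_e\psi(e)\,\Gamma^e .$$

\begin{proposition}\label{insert}
If $|C|\geq2$, then $Z(C)$ is spanned by the elements $\ins_\psi\zeta$, as $u$, the reserved labels, $\psi$ and $\zeta\in Z(C-u)$ vary.
\end{proposition}

We use the following theorem of Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c \cite{BLVZ}. The simplicial complex of partial injections from an $\ell$-element set to a $c$-element set is $(\nu-2)$-connected, where
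$$\nu=\nu(\ell,c)=\min\bigl(\ell,\ c,\ \lfloor(\ell+c+1)/3\rfloor\bigr).$$
So its augmented chain complex, graded by the size of the domain, has no homology in degrees below $\nu$. Taking coinvariants under a product of symmetric groups gives the same conclusion for partial maps whose fibres are bounded by prescribed capacities with sum $c$ (compare \cite{KRW}).

\begin{proof}[Proof of Proposition~\ref{insert}]
In this proof we also allow the types $(0,1)$ and $(1,0)$. Put $k=|C|$. Let $B_s$ be spanned by the trees whose $s$ nodes are the blocks of a partition of $C$, a block $S$ having type $(a_S,b_S)$. Orient these trees by ordering their nodes. Summing over edge contractions, with the sign rule of Section 2, makes $B=B(C)$ a chain complex with $H_k(B)=Z(C)$.

By induction on $k$ plus the number of legs, we prove the proposition together with the claim that $H_s(B)=0$ for $s<k$. This claim is trivial for $k=1$, so let $k\geq2$.

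\emph{Case 1: some colour $u$ has type $(0,1)$ or $(1,0)$.} Filter $B$ by the number of blocks other than $\{u\}$. The associated graded differential contracts the unique edge at $\{u\}$. This is a bijection from the trees in which $\{u\}$ is a block to the remaining trees. So $B$ is acyclic.

\emph{Case 2: Case 1 does not apply, and some $u$ has type $(1,1)$.} The formula for $\ins$, with $u$ placed last in the order, defines a map
$$B(C-u)\otimes\{\text{flows}\}\to B(C)$$
of degree one. It is a chain map, since the terms which merge $u$ into a neighbouring node cancel by conservation of flow. Filter as before. In the associated graded complex of $B(C)$, each tree $\Gamma$ of $B(C-u)$ contributes the incidence map from the span of its edges and legs to the span of its nodes. That map is onto, and its kernel is the space of flows. So $\ins$ is a quasi-isomorphism, and both claims follow.

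\emph{Case 3: every type is $(a,1)$, $(1,b)$ or $(a,b)$, with $a,b\geq2$.} Give these three kinds of colour the input and output capacities
$$(a,0),\qquad(0,b),\qquad(a-1,b-1)$$
respectively. An \emph{assignment} $f$ is a partial map from legs to colours which respects the capacities, and $|f|$ is the size of its domain. Let $B^f\subset B$ be the subcomplex spanned by trees in which each leg $l$ in the domain is attached to the block containing $f(l)$. Deleting those legs identifies $B^f$ with the complex for correspondingly lowered types, and these types are allowed. By induction, $B^f$ has homology only in degree $k$ when $|f|\geq1$.

Form the double complex $A_{t,s}=\bigoplus_{|f|=t}B^f_s$. Its second differential is the alternating sum of the ways to drop one leg from the domain of $f$. We claim that the total complex has no homology in degrees at most $k$.

Fix a tree with $s$ nodes. For the second differential, its contribution is a tensor product of complexes of partial maps, two for each block $S$: one for the input legs at $S$ and one for the output legs. Suppose $S$ contains $n_1,n_2,n_3$ colours of the three kinds, and has $d^-$ incoming and $d^+$ outgoing edges, not counting legs. Put $\epsilon^\pm=\max(d^\pm-1,0)$. On the input side,
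$$\ell=a_S-d^-\geq n_1+n_3-\epsilon^-,\qquad c\geq 2n_1+n_3.$$
Since $\lfloor(2n_3+1)/3\rfloor\geq n_3/2$, this gives $\nu\geq n_1+n_3/2-\epsilon^-$. On the output side, likewise, $\nu\geq n_2+n_3/2-\epsilon^+$. The tree has $s-1$ edges, so
$$\sum_S(\epsilon^-+\epsilon^+)\leq\sum_S\max(d^-+d^+-1,0)\leq s-1.$$
The sum of all the $\nu$ is therefore at least $k-s+1$. So the second differential has no homology for $t+s\leq k$, which proves the claim.

The column $t=0$ is the subcomplex $B$ of the total complex. By induction the quotient has no homology in degrees at most $k$, and its homology in degree $k+1$ is a quotient of $\bigoplus_{|f|=1}H_k(B^f)$. The long exact sequence now shows that $H_s(B)=0$ for $s<k$, and that
$$Z(C)=\sum_{|f|=1}H_k(B^f).$$
Each summand is zero by Case 1, or is spanned by elements $\ins_\psi\zeta$ for the lowered types. Restore the deleted leg. If it was assigned to the inserted colour, it becomes a reserved leg. Otherwise restore it in $\zeta$ and extend $\psi$ by zero. In both cases we get an element of the required form.
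\end{proof}

\section{Circles}

A \emph{configuration} $K$ with colours $C$ is a finite union of oriented circles, together with disjoint nonempty finite sets of points $P_j$ and a permutation $\gamma_j$ of each $P_j$, for $j\in C$. Every circle must contain one of the points. The \emph{surgery} $j$ cuts the circles at $P_j$ and joins the arc entering $\gamma_j(x)$ to the arc leaving $x$, for each $x\in P_j$. Surgeries commute. We label the initial circles, and also the final circles obtained by performing all the surgeries.

An ordering of $C$ has a \emph{history}. This is the directed graph on $C$ in which the inputs of $j$ are the circles meeting $P_j$ just before surgery $j$, and its outputs are the circles into which they are turned. A surgery rearranges only the circles meeting its own points. So whether the history is connected does not depend on the ordering. Also, exchanging consecutive surgeries not joined by an edge preserves the history, so a history arises from every ordering compatible with its edges.

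For a $C$-tree $\Gamma$, put $\langle K,\Gamma\rangle=1$ if $\Gamma$ is a history of $K$, and $0$ otherwise.

\subsection{Connected sums}

Join an initial circle to a final circle if they share an arc. Call $K$ \emph{linked} if the resulting bipartite graph is connected. A \emph{sum} of configurations is obtained by adding them one at a time, in any order, each time taking one oriented connected sum away from the points $P_j$. Its initial and final circles may be labelled in any way.

A sum of linked configurations is linked. At any stage of the surgeries, the circles of a sum are those of the summands, merged in the pattern of a tree. Two circles of one summand are never merged. Hence the type of a step is the same in the sum as in its own summand.

\begin{lemma}\label{sums}
For each $j\in C$, let $K_j$ be a linked configuration with the single colour $j$, turning $a_j$ circles into $b_j$. Then the functions $\langle K,\cdot\rangle$, for sums $K$ of the $K_j$, span $Z(C)$.
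\end{lemma}

\begin{proof}
This is clear for one colour. Let $K$ be obtained by adding $K_u$ at a point $y$ of a sum $K'$ of the others. In any history $\Gamma$ of $K'$, the circles containing $y$ form a directed path from the initial circle through $y$ to the final circle through $y$. The histories of $K$ are exactly the trees $\Gamma^e$ with $e$ on this path. Thus
$$\langle K,\cdot\rangle=\ins_{\psi_y}\langle K',\cdot\rangle,$$
where $\psi_y$ is $1$ on these two legs and $0$ on the others. Since $K'$ is linked, the $\psi_y$ span all flows. Now use induction and Proposition~\ref{insert}.
\end{proof}

\subsection{Forcing an order}

From now on the colours have symbols, and $\gamma_j$ is a cycle on $m_j$ points. A step is \emph{pure} if it has type $(m_j,1)$ or $(1,m_j)$. Equivalently, it changes the number of circles by $1-m_j$ or $m_j-1$. It is \emph{correct} if it has the type of the symbol of $j$.

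For $S\subset C$, let $N(S)$ be the graph on $S$ which joins two colours when their symbols do not commute. Each edge joins a fusion to a fission. Both have size at least two, and one has size at least three. If $D$ is a spanning tree of $N(S)$, call an ordering of $S$ \emph{$D$-admissible} if the fusion precedes the fission along every edge of $D$.

\begin{lemma}\label{force}
There is a linked configuration $K_D$ with colours $S$, having connected histories and turning $a_S$ circles into $b_S$, such that:
\begin{itemize}
\item[a)] in a $D$-admissible ordering every step is correct;
\item[b)] in any other ordering some step is not pure.
\end{itemize}
\end{lemma}

\begin{proof}
If $S$ is one colour with symbol $\partial$, take a circle with one point. Otherwise $S=\Phi\sqcup\Theta$ consists of fusions and fissions of size at least two.

Choose chords on one circle with intersection graph $D$. This is possible for any tree, since a leaf is added by drawing a short chord around an endpoint of another. Replace one endpoint of chord $j$ by $m_j-1$ consecutive points, and order the resulting $m_j$ points cyclically along the circle. Surgery on them has the effect of surgery on the chord, and also splits off $m_j-2$ small circles.

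The theorem of Cohn and Lempel \cite{CL} says that surgery on a set $U$ of chords produces $1+n(U)$ circles, where $n(U)$ is the nullity over $\mathbb F_2$ of their intersection matrix. In our situation the number of circles is therefore
\begin{equation}\label{count}
1+n(U)+\sum_{j\in U}(m_j-2).
\end{equation}

Take the state $U=\Phi$ as the initial state of $K_D$. A colour in $\Phi$ acts by undoing its surgery, which is again a surgery along an $m_j$-cycle. A colour in $\Theta$ acts by performing its surgery. Doing all of $\Phi$ first passes through the original single circle, so the histories are connected. Consecutive arcs of that circle are consecutive either initially or finally, so $K_D$ is linked.

In an admissible ordering $U$ never contains an edge of $D$. Then \eqref{count} equals $1+\sum_{j\in U}(m_j-1)$. This proves a) and gives the numbers of initial and final circles.

For b), let $v_i$, for $i\in\Phi$, be the standard basis of $\mathbb F_2^\Phi$. For $j\in\Theta$ let $v_j$ be the sum of the $v_i$ over the neighbours of $j$ in $D$. Suppose the colours in $F$ have acted, so that $U=(\Phi-F)\cup(\Theta\cap F)$, and let $\rho(F)$ be the rank of their vectors. The intersection matrix of $U$ is bipartite, of rank $2(\rho(F)-|F\cap\Phi|)$. Hence
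$$n(U)=|\Phi|+|F|-2\rho(F).$$
By \eqref{count}, a fusion colour which does not raise $\rho$, or a fission colour which does, changes the number of circles by $\pm(m_j-3)$. Such a step is pure only if $m_j=2$.

In an inadmissible ordering, let $j$ be the first fission to act before one of its neighbours, and let $i$ be the last of its neighbours to act. Before $j$ acts, the span is that of the basis vectors already used, so $j$ raises $\rho$. When $i$ acts, $v_i$ is the sum of $v_j$ and the vectors of the other neighbours of $j$, so $i$ does not raise $\rho$. One of $m_i,m_j$ is at least three, and that step is not pure.
\end{proof}

\subsection{Commutators}

Let $L(S)$ be the space of Lie polynomials which are multilinear in the colours of $S$. Write $z\in L(S)$ as $\sum z_ww$, and read each word $w$ from right to left as an ordering. We shall use Ree's observation \cite{R} that
\begin{equation}\label{ree}
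\sum_wh(w)z_w=0
\end{equation}
if $h(w)$ depends only on the orderings induced on two complementary nonempty subsets of $S$. Indeed $z$ becomes zero when the letters of one subset commute with those of the other.

For an $S$-tree $\Gamma$, let $z(\Gamma)$ be the sum of $z_w$ over orderings compatible with $\Gamma$, and put $\hat z=\sum_\Gamma z(\Gamma)\Gamma$. This element is invariant under relabelling the legs, so it can be substituted for a node of type $(a_S,b_S)$. Let $\lambda_D(z)$ be the sum of $z_w$ over $D$-admissible orderings.

\begin{lemma}\label{lie}
\begin{itemize}
\item[a)] For $y,z$ on disjoint sets of colours, $\widehat{[y,z]}=\hat y\bullet\hat z-\hat z\bullet\hat y$.
\item[b)] If $\lambda_D(z)=0$ for every spanning tree $D$ of $N(S)$, then $\hat z\in R(S)$.
\end{itemize}
\end{lemma}

Part b) combines the Heaviside relations of Varchenko and Gelfand \cite{VG} with a standard argument for partially commutative Lie algebras (compare \cite{DK}).

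\begin{proof}
a) The words of $yz$ contribute to a tree $\Gamma$ only if every edge between the two sets of colours points from that of $z$ to that of $y$. Their contribution is then a product of two sums, one for each induced forest. By \eqref{ree} it vanishes unless both forests are trees. So the total contribution is $\hat y\bullet\hat z$. The same applies to $zy$.

b) An ordering $w$ gives an acyclic orientation $\omega(w)$ of $N(S)$. For an edge $e$, let $H_e(w)$ be $1$ if its fusion end comes first, and $0$ otherwise. Every function of $\omega$ is a combination of squarefree monomials in the $H_e$. No cycle is oriented cyclically, so for each cycle a product of factors $H_e$ and $1-H_e$ over its edges vanishes. This expresses the monomial of the cycle through monomials of lower degree. Hence monomials of forests suffice.

A forest other than a spanning tree annihilates $z$ by \eqref{ree}, and a spanning tree does so by hypothesis. Therefore $\sum_{\omega(w)=\omega}z_w=0$ for every $\omega$.

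Fix $c\in S$. Then
$$z=\sum_{w=j_s\cdots j_2c}z_w\,[j_s,[\cdots[j_2,c]\cdots]],$$
because these brackets span $L(S)$ and each contains just one word ending in $c$. Work modulo the Lie ideal generated by brackets of commuting colours. The bracket indexed by $w$ then depends only on $\omega(w)$. It vanishes if $\omega(w)$ has a source other than $c$, since that source can be taken as $j_2$. If $c$ is the only source of $\omega$, then every word giving $\omega$ ends in $c$, and the total coefficient is zero. So $z$ lies in the ideal, and a) gives $\hat z\in R(S)$.
\end{proof}

A \emph{test configuration} for $C$ is obtained by choosing a partition $\pi$ of $C$, a spanning tree $D_S$ of $N(S)$ for each block $S$, and a sum of the $K_{D_S}$. By Lemma~\ref{force}, if all the steps of an ordering are pure, then the ordering is admissible for every $D_S$ and all its steps are correct.

\begin{proposition}\label{detect}
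If $q\in T(C)$ satisfies $\langle K,q\rangle=0$ for every test configuration $K$, then $q\in R(C)$.
\end{proposition}

\begin{proof}
Regard the blocks of a partition $\sigma$ of $C$ as colours, of types $(a_S,b_S)$. Given a $\sigma$-tree $\Gamma$ and elements $z_S\in L(S)$, let $\Gamma(z)\in T(C)$ be the result of substituting the $\hat z_S$ for its nodes. Let $K$ be a test configuration with partition $\pi$. Let $K^\sigma$ be $K$ with the surgeries in each block of $\sigma$ combined into one.

Fix an order of the blocks compatible with $\Gamma$. A tree occurring in $\Gamma(z)$ is a history of $K$ exactly when $\Gamma$ is a history of $K^\sigma$ and each substituted tree is a history of its block, started after the earlier blocks. Hence
\begin{equation}\label{product}
\langle K,\Gamma(z)\rangle=\langle K^\sigma,\Gamma\rangle\prod_{S\in\sigma}\sum_w\chi_S(w)(z_S)_w .
\end{equation}
Here $\chi_S(w)$ is $1$ if performing $S$ in the order $w$, after the earlier blocks, gives correct steps and a connected history, and is $0$ otherwise. Note that a connected history with correct steps and $a_S$ inputs has $|S|-1$ edges, so it is a tree.

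We draw three conclusions. First, $K$ annihilates $R(C)$. To see this, take one $z_S$ to be a bracket of two commuting colours and all the other blocks to be singletons. Exchanging those two consecutive colours does not affect admissibility, so \eqref{product} vanishes.

Second, \eqref{product} vanishes unless $\sigma$ refines $\pi$. Indeed connectedness is independent of $w$, and correctness of a step depends only on its own summand. So \eqref{ree} applies to any block of $\sigma$ which meets two blocks of $\pi$.

Third, if $\sigma=\pi$ then \eqref{product} equals $\langle K^\pi,\Gamma\rangle\prod_S\lambda_{D_S}(z_S)$.

Let $F_r$ be spanned by $R(C)$ and the elements $\Gamma(z)$ with at most $r$ blocks. Then $F_0=R(C)$ and $F_{|C|}=T(C)$. Suppose $q\in F_r$ with $r\geq1$. Modulo $F_{r-1}$, it is a sum of the images of elements
$$q_\pi\in T(\pi)\otimes\bigotimes_{S\in\pi}L(S),$$
where $\pi$ runs over partitions with $r$ blocks. A test configuration with partition $\pi$ annihilates $F_{r-1}$ and the images of the other $q_\sigma$. By the third conclusion and Lemma~\ref{sums}, $q_\pi$ is annihilated by $\zeta\otimes\bigotimes_S\lambda_{D_S}$ for every $\zeta\in Z(\pi)$ and every choice of the $D_S$.

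It follows that $q_\pi$ is a sum of tensors of two kinds. In the first kind, the factor in $T(\pi)$ is a substitution instance of $S\bullet S'-S'\bullet S$. Its image lies in $F_{r-1}$ by Lemma~\ref{lie}a). In the second kind, some $z_S$ is annihilated by every $\lambda_D$. Its image lies in $R(C)$ by Lemma~\ref{lie}b). Thus $q\in F_{r-1}$, and by induction $q\in R(C)$.
\end{proof}

\section{Necklaces}

It remains to realize each test configuration in the graph complex.

\begin{proof}[Proof of Theorem~\ref{main}]
Consequences of \eqref{rel} vanish by \cite{C}. Suppose that $E$ vanishes on $\Irr$ and is not a consequence. By degree, we may assume that all its expressions have the same number $k$ of nodes. Group them according to their multisets of symbols, and discard the groups which are consequences.

Define the \emph{weight} of a multiset of symbols to be the sum of the sizes of its symbols other than $\partial$. Choose a remaining group $E_C$ of largest weight, and index its symbols by $C=\{1,\dots,k\}$. By \eqref{polar} and Proposition~\ref{detect}, we get a contradiction if $\langle K,\widetilde{E_C}\rangle=0$ for every test configuration $K$. Fix such a $K$.

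\emph{The input.} Choose elements of $\O$, of valences $p,p'\geq3$, with a nonzero composition. A \emph{bead} is a simple $3$-connected graph, regular of valence $p$ or $p'$, with no nontrivial automorphism. For fixed valence at least three, almost all regular graphs are $3$-connected \cite{W} and have no nontrivial automorphism \cite{MW}. So beads of both valences exist in every sufficiently large even order. We use beads of distinct orders $2M,4M,8M,\dots$, where $M>k$ is large.

Cut one directed edge of each bead. Place three beads on each arc of $K$ between consecutive points of $\bigcup P_j$. Join the outgoing half-edge of each bead to the incoming half-edge of the next, and call the resulting edges \emph{links}. Each circle becomes a necklace. By Lemma~\ref{classes} it is irreducible, and its classes are its beads. Each $P_j$ becomes a polygon of links, and gluing it performs surgery $j$.

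Mark one new edge $f_j$ of each $P_j$. The beads at the ends of the $f_j$ are all distinct. We can therefore choose their valences, and nonzero labels on all vertices, so that the composition along every $f_j$ is nonzero. Let $X$ be the tensor product of the initial necklaces. Let $Y$ be obtained by gluing all the $P_j$ and contracting $f_1,\dots,f_k$ in turn, with components numbered as the final circles of $K$.

\emph{The output is nonzero.} The classes of $Y$ are the pairs of beads joined by the $f_j$, and the remaining single beads. They have distinct sizes, so an automorphism of the underlying graph preserves each. In a pair, it fixes the unique vertex of valence $p+p'-2$. It also preserves the two components of the pair with that vertex removed, as their sizes differ. So it preserves each bead with its cut edge deleted. The ends of the cut edge are recognized there by their lower valence, so we get an automorphism of each bead, which is trivial. Since $Y$ is simple, it has no nontrivial automorphism. Its labels are nonzero, so $Y\neq0$.

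\emph{The terms which contribute.} Consider a term $Y'$ of $E(X)$ whose underlying graph, with numbered components, is isomorphic to that of $Y$. We can form $Y'$ by first gluing its $k$ polygons and then contracting $k$ edges. By Lemma~\ref{classes}, each class of $Y'$ is the image of a set of beads. Its size falls short of their total order by at most $k$, and so determines the set. Thus the isomorphism matches classes made of the same beads.

Call the first and last beads of an arc \emph{end beads}. The final circles of $K$ match the end beads in pairs. Two distinct end beads lie in equal or adjacent classes of $Y$ exactly when they are matched.

If $m_j\geq2$, each original link of $P_j$ joins two unmatched end beads. It must therefore have been cut, in forming $Y'$, by a polygon of size at least two. The number of these links is the weight of $C$, which is maximal. Hence the polygons of size at least two use each of these links once, and use no other edge. Their new edges must join matched end beads, so they are the new edges of the $P_j$. The polygons are recovered as the alternating cycles of old and new edges. They are therefore exactly the $P_j$ with $m_j\geq2$.

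No link at a middle bead is contracted, since a middle bead is a class by itself. If $f_j$ were not contracted, it and one such link would separate the two beads at its ends. These lie in one class, so the contracted edges are exactly $f_1,\dots,f_k$. The only one of these among the new edges of $P_j$ is $f_j$. The edges $f_j$ with $m_j=1$ are left to the operations $\partial$.

So $Y'$ arises by applying the marked polygons $(P_j,f_j)$ in some order. Each step is a fusion or a fission, and so is pure. Since $K$ is a test configuration, each step is correct. The expression thus belongs to $E_C$, and the term gives a symbol-preserving bijection from its nodes to $C$ which makes it a history of $K$. Conversely, each such bijection gives exactly one term.

Gluing these polygons preserves the order of the vertices and the directions of the half-edges, while contractions anticommute. So the term equals $Y$ times the sign of the bijection. The part of $E(X)$ supported on the underlying graph of $Y$ is therefore $\langle K,\widetilde{E_C}\rangle\,Y$. As $E(X)=0$ and $Y\neq0$, the coefficient vanishes.
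\end{proof}

\section{Isomorphisms}

Extend the $\phi_m$ to coderivations of $S\G$, and the $\theta_m$ to derivations of $SP\G$. For a power series $f=\sum_{m\geq1}c_mt^{m-1}$, put $\phi_f=\sum c_m\phi_m$ and $\theta_f=\sum c_m\theta_m$. Both have square zero by \eqref{rel}. An isomorphism between two such structures is an intertwining automorphism of the coaugmented coalgebra $S\G$, respectively of the augmented algebra $SP\G$.

\begin{theorem}\label{classify}
Let $\O$ be nondegenerate, and let $f,g$ be nonzero power series. The following are equivalent.
\begin{itemize}
\item[a)] $f$ and $g$ vanish to the same order at $t=0$.
\item[b)] The $Lie_\infty$ structures $\phi_f$ and $\phi_g$ are isomorphic.
\item[c)] They are quasi-isomorphic.
\item[d)] The $co$-$Lie_\infty$ structures $\theta_f$ and $\theta_g$ are isomorphic.
\end{itemize}
\end{theorem}

\begin{corollary}
For nondegenerate $\O$ and nonempty sets $I,J$ of positive integers, $\phi_I\cong\phi_J$ if and only if $\min I=\min J$. The same holds for $\theta_I$ and $\theta_J$.
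\end{corollary}

Define $\mu_m$ and $\eta_m$ in the same way as $\phi_m$ and $\theta_m$, but with unmarked polygons and no contraction. Conant \cite{C} used these homotopies to show that the operations vanish on homology, which is the case $i=1$ of \eqref{shift} below. We conjugate by their exponentials, as Fiorenza and Manetti \cite{FM} do for Koszul brackets.

\begin{proof}[Proof of Theorem~\ref{classify}]
We first show that, for $i\geq1$ and $j\geq2$,
\begin{equation}\label{shift}
\phi_i\mu_j-\mu_j\phi_i=\phi_{i+j-1},\qquad \theta_i\eta_j-\eta_j\theta_i=\theta_{i+j-1}.
\end{equation}
Put $n=i+j-1$. The two sides of each equation are both coderivations or both derivations, so it suffices to compare the maps $S^n\G\to\G$, respectively $P\G\to S^nP\G$. For fission, recall that a polygon of size $m$ adds at most $m-1$ components. So whenever polygons of sizes $i$ and $j$ together produce $n$ components, each is a fission, whichever comes first.

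The terms in which the two polygons use disjoint sets of original edges cancel. In every other term, the second polygon uses exactly one new edge of the first, and the two together act as one marked polygon of size $n$. Conversely, a factorization of such a polygon is specified by the run of consecutive new edges which survive from the first gluing. If the unmarked polygon comes first, this is a run of $j-1$ edges avoiding the mark, and there are $i$ choices. If the marked polygon comes first, it is a run of $i-1$ edges containing the mark, and there are $i-1$ choices. All these terms have the same orientation, and \eqref{shift} follows.

Assume a), and write $g=cfe^h$ with $c$ a nonzero scalar and $h(0)=0$. Define $\mu_h$ and $\eta_h$ by the same rule as $\phi_f$. The coderivation $\mu_h$ lowers word length. The derivation $\eta_h$ raises the number of components and preserves the number of vertices. So both are locally nilpotent, and their exponentials are automorphisms. By \eqref{shift},
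$$e^{-\mu_h}\phi_fe^{\mu_h}=\phi_{fe^h},\qquad e^{-\eta_h}\theta_fe^{\eta_h}=\theta_{fe^h}.$$
Multiplying each graph with $v$ vertices by $c^v$ supplies the factor $c$. This proves b), c) and d).

Conversely, every $\phi_m$ and $\theta_m$ is nonzero by Theorem~\ref{main}. An isomorphism respects the filtration by word length, and so preserves the lowest arity of a nonzero operation. Thus each of b) and d) implies a).

Finally, quasi-isomorphic $Lie_\infty$ algebras have isomorphic minimal models. If $f(0)=0$, then $\phi_f$ is already minimal and has a nonzero operation. If $f(0)\neq0$, then $\phi_f$ is isomorphic to $\partial$, so every operation of its minimal model is zero. Hence c) implies a).
\end{proof}

\end{document}
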